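\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

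\begin{document}

\title[Bundles without theta divisor in genus two]{Vector bundles of arbitrary rank without theta divisor over a general curve of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every rank $r$, the dimension of the locus of semi-stable bundles with trivial determinant and without theta divisor over a general curve of genus two. It equals $2$ for $r=5$, $7$ for $r=6$, and $r^2-6r+4$ for all $r\geq 7$. We also construct families attaining these dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $2$, with Jacobian $J$ and hyperelliptic involution $\sigma$. In the moduli space $\cM_r$ of semi-stable rank-$r$ bundles with trivial determinant we consider the closed subset
$$\cB_r=\{E\in\cM_r \mid h^0(E\otimes L)>0 \text{ for all } L\in\Pic^1(C)\}$$
of bundles without theta divisor. It is the base locus of the theta map $\cM_r\dashrightarrow |r\Theta|$.

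\bigskip

Raynaud \cite{R} proved that $\cB_r$ is empty exactly for $r\leq 3$. Completing work of Hitching \cite{Hi} on symplectic bundles, Pauly \cite{P} showed that $\cB_4$ consists of the $16$ bundles $E_\kappa$ found by Raynaud. For $r\geq 5$ only lower bounds for $\dim\cB_r$ seem to be available, see \cite{Po}, \cite{A}, \cite{S} and \cite{GT}. For instance, Arcara's bound \cite{A} reads $\dim\cB_r\geq (r-4)^2+1$ in genus $2$.

\bigskip

In this paper we compute the dimension in all remaining ranks.

\begin{thm}\label{main}
Assume that $\End(J)=\ZZ$.
\begin{enumerate}
\item For every $r\geq 7$ we have
$$\dim\cB_r=r^2-6r+4.$$
This dimension is attained by stable bundles which, up to a twist, contain the quotient of a rank-$9$ Raynaud bundle by two line bundles of degree $0$.
\item We have $\dim\cB_6=7$. This dimension is attained by stable bundles satisfying $\sigma^*E\cong E^*$.
\item We have $\dim\cB_5=2$. The locus $\cB_5$ consists of the classes $(E_\kappa\otimes\alpha)\oplus\alpha^{-4}$ with $\alpha\in J$.
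\end{enumerate}
\end{thm}

We rely on the minimal bundles introduced by Hein \cite{He}. The family in (1) is obtained by enlarging a bundle of smaller slope, as in \cite{A} and \cite{S}. The bundles in (2) are $\sigma$-alternating in the sense of Zelaci, who studied their moduli and their parity \cite{Z}. The main work lies in the upper bound. An induction reduces it to bundles which, together with their duals, are minimal and admit no further extension of a certain kind. For those we estimate the rank of a Petri map by means of a Koszul complex on $J$.

\bigskip

The assumption $\End(J)=\ZZ$ holds for a very general curve. We do not prove the upper bound for every curve, but semicontinuity gives the following.

\begin{cor}\label{cor}
The numbers of Theorem \ref{main} are lower bounds for $\dim\cB_r$ on every curve of genus $2$. For each $r$, equality holds on a dense Zariski open subset of the moduli space of curves.
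\end{cor}

\bigskip

{\em Notations:} $K$ is the canonical bundle of $C$. For $z\in J$ we write $L_z$ for the corresponding line bundle and $\fm_z\subset\cO_J$ for its ideal. Numerical equivalence is written $\equiv$. For a sheaf $\mathcal F$ on $J$, the minimal number of generators at $p$ is $\nu_p(\mathcal F)$. On $C$, Riemann--Roch reads $\chi(F,V)=\rk F\cdot\chi(V)-\deg F\cdot\rk V$.

\section{Proof of Theorem 1.1}

We assume throughout that $\End(J)=\ZZ$, so that every divisor on $J$ is numerically a multiple of $\Theta$. We work with slope $1$ and let the determinant vary, which raises all dimensions by $2$. A sheaf $V$ on $C$ is called {\em degenerate} if $h^0(V\otimes L)>0$ for all $L\in J$. Let $\cS_r$ be the set of stable degenerate bundles of rank $r$ and slope $1$. It lies in a moduli space of dimension $r^2+1$.

\subsection{Minimal bundles}

Let $\cP$ be the Poincar\'e bundle on $C\times J$, normalized at a Weierstrass point. The transform $\Phi(V)=R\,pr_{J*}(pr_C^*V\otimes\cP)$ is represented by a complex of vector bundles $W^0\to W^1$ and has first Chern class $-\rk V\cdot\Theta$. Its kernel $\Phi^0(V)$ is locally free, and $\Phi^1$ is right exact. For a vector bundle $V$ we put
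$$V'=\sigma^*V^*\otimes K.$$
By duality, $\Phi(V')$ is the transposed complex. We have $\Phi^1(L_z^{-1})=\fm_z\otimes T_z$, where $T_z$ is the translate by $z$ of a fixed line bundle $T_0\equiv\Theta$.

For $M\equiv m\Theta$ with $m\geq1$, the {\em Raynaud bundle} $P_M$ is the dual of $pr_{C*}(\cP\otimes pr_J^*M)$. We recall the following from \cite{Mk} and \cite{R}. The bundle $P_M$ is semi-stable, of rank $m^2$ and degree $2m$. If $m\geq 2$, then $h^0(P_M\otimes L)=1$ for all $L\in J$, and the general such sections generate $P_M$. Moreover $P_{T_w}=KL_w^{-1}$. For any vector bundle $V$, the projection formula gives
\begin{equation}\label{FM}
\begin{gathered}
H^i(J,\Phi(V)\otimes M)=\Ext^i(P_M,V),\\
H^i(J,\Phi(V)\otimes M^{-1})=0\quad\text{for } i\leq 1.
\end{gathered}
\end{equation}

Following \cite[Section 4]{He}, a degenerate bundle $V$ is {\em minimal} if no proper subsheaf is degenerate. Equivalently, for general $z$ there is, up to a scalar, exactly one non-zero map $s_z:L_z^{-1}\to V$, and these maps generate $V$. A sheaf of positive rank with the latter property is automatically torsion-free. Hein shows that every degenerate bundle contains a minimal one. He also shows that for $V$ minimal
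$$\Phi^0(V)=\cO_J(-D),\qquad D\equiv b\Theta,\quad b\geq 1,$$
and that $V$ is a quotient of $P_D:=P_{\cO(D)}$. In particular $\rk V\leq b^2$. We denote by $Z=Z(V)$ the zero scheme of $\cO_J(-D)\to W^0$. It is finite, and $s_z$ is defined for all $z\notin Z$.

A minimal bundle is simple, its proper subsheaves have $\chi\leq0$, and its non-zero quotients are degenerate. We say that it has {\em type} $(d,m)$ if its degree is $d$ and $\chi=-m\leq 0$. Its rank is then $d+m$. By \cite{P}, the set $\cS_4$ is the $2$-dimensional family of rank-$4$ Raynaud bundles. Since these are stable, every other minimal bundle with $\chi\leq 0$ has $b\geq3$.

All sets of simple bundles considered below are constructible, and dimensions are taken in the moduli space of simple bundles. We use the usual count of extensions. Let $F$ vary in a family with $n$ parameters. The bundles $V$ of rank $a$ and given degree having some $F$ as a subsheaf, resp.\ as a quotient, form a stack of dimension at most $N-1$, where
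\begin{equation}\label{count}
N=n+a^2+\chi(F,V),\qquad\text{resp.}\qquad N=n+a^2+\chi(V,F).
\end{equation}
The simple ones among them form a set of dimension at most $N$.

\bigskip

We call a minimal bundle $V$ {\em complete} if, for general $L\in J$, no non-split extension $0\to L\to\widetilde V\to V\to0$ is degenerate.

Consider a surjection $V_1\to V$ of minimal bundles whose kernel is a line bundle $\lambda$ of degree $\leq0$. Since $\Phi^1(\lambda)$ is torsion-free, $V_1$ and $V$ have the same $D$. If $\deg\lambda=0$ and $V_1$ is complete, then so is $V$. Indeed, pull-back preserves degenerate extensions, and it is injective on $\Ext^1(V,L)$ for $L\neq\lambda$.

\begin{lem}\label{proj}
Let $Q$ be minimal of type $(d,m)$ with $m\geq1$, and let $z$ be general. Then $Q_z=\coker s_z$ is minimal of type $(d,m-1)$, and $z\in Z(Q_z)$. If $Q$ is complete, so is $Q_z$. On complete bundles, the map $(Q,z)\mapsto Q_z$ has finite fibers.
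\end{lem}

\begin{proof}
For general $L$, the images of the lines $H^1(L_z^{-1}L)$ span $H^1(Q\otimes L)\neq0$. Hence $H^0(Q\otimes L)=H^0(Q_z\otimes L)$ for general $z$ and $L$, and $Q_z$ is minimal. As $s_z$ maps to zero in $Q_z$, we have $z\in Z(Q_z)$. Thus $Q_z$ leaves finitely many possibilities for $z$. If $Q$ is complete, so is $Q_z$ by the remark above. Moreover, a degenerate extension of $Q_z$ by $L_z^{-1}$ then splits over $Q$, so its class is a multiple of the class of $Q$.
\end{proof}

\begin{lem}\label{chain}
Let $Q$ be minimal of type $(d,m)$ and rank $a$. If $Q$ is not complete, there is an exact sequence $0\to N\to Q^\circ\to Q\to0$, with $Q^\circ$ complete of type $(d_0,m_0)$, such that
$$d_0<d,\qquad m_0\geq2,\qquad \dim\Hom(N,Q)\leq a(d-d_0)+m_0-2.$$
\end{lem}

\begin{proof}
Put $V_0=Q$. If $V_i$ is not complete, take a non-split degenerate extension of $V_i$ by a general $L$, and let $V_{i+1}$ be a minimal subsheaf of it. Then $V_{i+1}\to V_i$ is onto, with non-zero kernel $\lambda_i\subset L$ of degree $-k_i\leq0$. The rank increases and $D$ does not change, so we reach a complete bundle $Q^\circ$. By the remark above, the last $k_i$ is positive.

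Each step lowers $d$ by $k_i$ and raises $m$ by $k_i+1$. If $k_i=0$, then $h^0(Q\otimes\lambda_i^{-1})=1$, because $L$ is general. If $k_i>0$, then $\Hom(Q,K\lambda_i)=0$, so $h^0(Q\otimes\lambda_i^{-1})=ak_i-m$. Summing gives the bound.
\end{proof}

\subsection{The Petri map}\label{petri}

Sections 2.2--2.5 prove the following estimate.

\begin{prop}\label{key}
Let $r\geq5$ and let $Y\subset\cS_r$ be an irreducible locally closed subset. Assume that $E$ and $E'$ are minimal and complete for all $E\in Y$. Then $r\geq6$, and:
\begin{enumerate}
\item if $r\geq7$, then $\dim Y\leq r^2-6r+6$, that is, $\codim Y\geq 6r-5$;
\item if $r=6$, then $\dim Y\leq9$, and $\dim Y\leq 8$ if $Z(E)\neq\emptyset$ for general $E\in Y$.
\end{enumerate}
\end{prop}

After shrinking $Y$ and passing to an \'etale cover, we may assume that $Y$ is smooth and carries a family. Let $E\in Y$ be general. We write $D,b,Z$ for the invariants of $E$ and $D',b',Z'$ for those of $E'$. Let $I,I'$ be the ideals of $Z,Z'$. Represent $\Phi(E)$ by $A:W^0\to W^1$, and put $\cH=\coker A$ and $\cH'=\coker A^t$. Modulo torsion, these sheaves are $I'(D')$ and $I(D)$ respectively.

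The kernel of $(W^0)^*\to I(D)$ is locally free. Let $W$ be its dual. Then $A$ factors as
$$W^0\stackrel{\alpha}{\longrightarrow}W\stackrel{\bar A}{\longrightarrow}W^1,$$
with $\bar A$ injective. Put $\cH_0=\coker\alpha$ and $\bH=\coker\bar A=\cH/\cH_0$. The sheaf $\cH_0=\mathcal Ext^2(\cO_Z,\cO_J(-D))$ has the same length as $Z$ and is killed by $I$. The sheaf $\bH$ has no non-zero subsheaf of finite length, and $c_1(\bH)=(r-b)\Theta$. Hence $b+b'\leq r$, with equality exactly when $\bH=I'(D')$. As $b,b'\geq3$, we get $r\geq6$.

Exchanging $E$ and $E'$ if necessary, we make two conventions.
\begin{itemize}
\item We have $b\leq b'$. Thus $r\geq 2b$.
\item If $r=2b$ and one of $Z,Z'$ is a local complete intersection (possibly empty), then $Z'$ is one.
\end{itemize}

Let $z$ be a point at which $\cH$ is locally free. Then $\Phi^1(s_z)$ extends to a map $\tau_z:T_z\to\cH$. Let $u_z\in H^0(I'(D')\otimes T_z^{-1})$ be its image modulo torsion. In the same way $E'$ gives maps $t_w:E\to KL_w^{-1}$ and sections $v_w\in H^0(I(D)\otimes T_w^{-1})$. By minimality, the general $\tau_z$ generate $\cH$, and the general $v_w$ generate $I(D)$.

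The equation $t_w\circ s_z=0$ defines a divisor $\Gamma\subset J\times J$, whose slices are $\Gamma_z=\mathrm{div}(u_z)$ and $\Gamma^w=\mathrm{div}(v_w)$. We note two facts.
\begin{itemize}
\item {\em $\Gamma$ determines $E$.} Indeed, $E$ is the image of $P_D$ in a sum of line bundles $P_{T_w}$ under the maps defined by the $v_w$. The divisor of $E'$ is the transpose of $\Gamma$.
\item {\em Two general curves $\Gamma_z$ meet outside $Z'$.} On a blow-up making $I'$ invertible, their moving parts have no common point. If two general ones were disjoint, the restriction of $T_z$ to some curve of $J$ would be independent of $z$, which is impossible.
\end{itemize}

Let $\phi:H^0(\cH(D))\to H^2(\cO_J)=\CC$ be the differential in the hypercohomology spectral sequence of $\Phi(E)(D)$.

\begin{lem}\label{phi}
\begin{enumerate}
\item Let $M$ be a line bundle on $J$. A section $y$ of $\cH\otimes M$ comes from $H^1(\Phi(E)\otimes M)$ if and only if $\phi(fy)=0$ for all $f\in H^0(M^{-1}(D))$.
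\item For $f\in H^0(T_z(D))$ we have $\phi(f\tau_z)=c_zf(z)$, with $c_z\neq0$.
\item The length of $Z$ is at most $b^2-2b$, and $\phi$ does not vanish on any non-zero subsheaf of $\cH_0(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is Serre duality, applied to the obstruction in $H^2(M(-D))$.

(2) If $f(z)=0$, then $f\tau_z$ comes from $H^1(\Phi(L_z^{-1})(D))$, so $\phi(f\tau_z)=0$. If $c_z$ were zero, $\tau_z$ would come from $H^1(\Phi(E)\otimes T_z^{-1})$, which vanishes by \eqref{FM}.

(3) Completeness of $E'$ means that, for general $w$, the space $H^1(\Phi(E)\otimes T_w)=\Ext^1(KL_w^{-1},E)$ injects into $H^0(T_w(D'))$. So by (1), $\phi$ embeds $H^0(\cH_0\otimes T_w)$ in the dual of $H^0(T_w^{-1}(D))$. This dual has dimension $(b-1)^2$, and the image is orthogonal to $v_w$.
\end{proof}

A class $e\in\Ext^1(E,E)$ induces a first order deformation $\dot A$ of $A$, well defined as a section of $\cH'\otimes\cH$. Projecting, we obtain a map
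$$\mu:\Ext^1(E,E)\longrightarrow H^0(I(D)\otimes\bH).$$
{\em It vanishes on $T_EY$.} Indeed, by generic flatness the factorization $A=\bar A\alpha$ extends along $Y$, and both terms of $\dot A=\dot{\bar A}\alpha+\bar A\dot\alpha$ die in $\coker\alpha^t\otimes\coker\bar A$.

The coboundary of a class $f\in\Ext^1(E,L_z^{-1})$ is a section $\bar f$ of $I(D)\otimes T_z$ vanishing at $z$. That of a class $g\in\Ext^1(KL_w^{-1},E)$ is a section $\bar g$ of $\cH\otimes T_w$ vanishing at $w$. Both $\Ext$ groups have dimension $2r$. For general $z$ and $w$, completeness says that $f$ is determined by $\bar f$, and $g$ by $\bar g$ modulo torsion. By functoriality of $\Phi$ we have, up to sign,
$$\mu(s_z\circ f)=\bar f\otimes\tau_z,\qquad \mu(g\circ t_w)=v_w\otimes\bar g.$$

Choose general points $z_1,z_2$, and then a general point $w$. We abbreviate the index $z_i$ to $i$ and put $\cN=\bH/(\tau_1,\tau_2)$. Let $\Sigma\subset\Ext^1(E,E)$ be spanned by the classes $s_1\circ f_1$, $s_2\circ f_2$ and $g\circ t_w$. We introduce three numbers:
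\begin{itemize}
\item $\epsilon$, the dimension of the space of pairs $(f_1,f_2)$ such that $\bar f_1\otimes\tau_1+\bar f_2\otimes\tau_2=0$ in $I(D)\otimes\bH$;
\item $\delta$, the dimension of the space of $g$ such that $v_w\otimes\bar g=0$ in $I(D)\otimes\cN$;
\item $\gamma$, the dimension of the space of conormal vectors to $Y$ at $E$ which vanish on $\Sigma$.
\end{itemize}
The rank of $\mu|_\Sigma$ is at least $6r-\epsilon-\delta$. Therefore
\begin{equation}\label{basic}
\codim Y\geq 6r-\epsilon-\delta+\gamma.
\end{equation}

\begin{lem}\label{gamma}
Let $p\in J$ and $h=\nu_p(\cH)=h^0(E\otimes L_p)$.
\begin{enumerate}
\item We have $\gamma\geq(h-1)(h-2)-2$.
\item If $\nu_p(\bH)\geq3$, then $\gamma\geq\nu_p(I)-1$.
\item If $\gamma\leq1$, then $\cN$ has finite length, and at each point of $Z$ it has the form $\cO/(x,y^n)$ in suitable local coordinates. If $\gamma=0$, its support is disjoint from $Z$.
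\end{enumerate}
\end{lem}

\begin{proof}
The evaluation map of $E\otimes L_p$ is injective. Otherwise, take a space of sections of minimal dimension $n+1$ on which it has a kernel. This kernel is a line bundle $\lambda^{-1}$ with $h^0(\lambda)\geq n+1$. The image then has rank $n$ and degree $\deg\lambda>n$, contradicting stability. It follows that
$$H^0(E\otimes L_p)\otimes\Hom(E,KL_p^{-1})\longrightarrow H^0(\End E\otimes K)=\Ext^1(E,E)^*$$
is injective. The trace of $a\otimes t$ in $H^0(K)=T_p^*J$ is the differential at $p$ of the function $tAa$.

Stratify $Y\times J$ by smooth strata on which $h$ is constant. Since $E$ is general, every $e\in T_EY$ lifts to a vector $(e,v)$ tangent to the stratum of $(E,p)$. Then $e+v\cdot\mathrm{id}$ is orthogonal to the above tensors. Hence {\em the traceless tensors are conormal to $Y$.} Moreover $a\otimes t$ vanishes on $\Sigma$ as soon as $t_w\circ a=0$ and $t\circ s_1=t\circ s_2=0$. For $h\geq 2$, this amounts to one condition on $a$ and two on $t$. This proves (1).

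For (2), choose $t\neq0$ in the dual of the fiber of $\bH$, killing $\tau_1$ and $\tau_2$. Choose $a$ in $\ker\alpha(p)$, which has dimension $\nu_p(I)$. Then $t\bar A\alpha a\in\fm_p^2$.

For (3), note that $h\leq 3$ everywhere by (1). If the support of $\cN$ contained a curve, we would have $h=3$ along it. At a general point of this curve all traces vanish on its tangent line. Each such point would then contribute a conormal vector, and we would get $\gamma\geq2$.

Now let $p\in Z$. If $\nu_p(\bH)\leq2$, then $\cN_p=0$. By (2) this is always the case when $\gamma=0$. Otherwise $\cN_p$ is the quotient of $\cO_p$ by the entries of the row $t\bar A$, where $t$ is extended so as to kill lifts of $\tau_1,\tau_2$. If all entries were in $\fm_p^2$, every $a\otimes t$ would be traceless, and again $\gamma\geq2$.
\end{proof}

We will also use the following remark.
\begin{equation}\label{three}
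\parbox{0.82\textwidth}{A subscheme of $J$ of length at most $3$ imposes independent conditions on a general line bundle of class $2\Theta$.}
\end{equation}
To see this, restrict to a translate of $\Theta$ containing a subscheme of length $2$. The residual scheme has length at most $1$.

\subsection{The number $\epsilon$ and alternating bundles}

An isomorphism $\psi:E\to E'$ with $\psi'=\pm\psi$ induces a bilinear form $\psi_x$ on the fiber at each Weierstrass point $x$. According to the sign, the six forms are all symmetric or all skew. In the second case we call $(E,\psi)$ {\em alternating}, as in \cite{Z}.

The deformations of $(E,\psi)$ are governed by the invariant part of the cohomology of $\End E$, for the natural lift of $\sigma$. In the alternating case this lift has trace $r$ at each Weierstrass point. By the holomorphic Lefschetz formula, the stack of alternating bundles is therefore smooth of dimension $r(r-3)/2$.

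Put $\Lambda=T_1T_2(D-D')\equiv(2+b-b')\Theta$, and consider the torsion section
$$\omega=u_2\tau_1-u_1\tau_2\in H^0(\cH(D)\otimes\Lambda^{-1}).$$
By Lemma \ref{phi} (2),
\begin{equation}\label{CB}
\phi(y\omega)=c_1u_2(z_1)\,y(z_1)-c_2u_1(z_2)\,y(z_2)\qquad\text{for all } y\in H^0(\Lambda).
\end{equation}

\begin{lem}\label{alt}
Suppose that $r=2b$ and $\omega=0$. Then $E$ is alternating. Hence $\dim Y\leq r(r-3)/2$, and the inequality is strict if $Z\neq\emptyset$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{CB} vanishes for all $z_1,z_2$ outside a finite set, and $\Lambda\equiv2\Theta$ has no base points. So $\Gamma$ is equal to its transpose, and there is an isomorphism $\psi:E\to E'$.

Let $\rho$ be a local equation of $\Gamma$ near a general point of the diagonal. By \eqref{CB}, the quotient $\rho(z_2,z_1)/\rho(z_1,z_2)$ equals $1$ on the diagonal. So $\Gamma$ has even multiplicity along the diagonal. For a Weierstrass point $x$, the divisor of $\psi_x(s_z(x),s_w(x))$ is the sum of $\Gamma$ and of the smooth divisor $\{z-w\in x-C\}$, which contains the diagonal. Its multiplicity along the diagonal is thus odd, and $\psi_x$ cannot be symmetric.

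Let $p\in Z$. Then $h=\nu_p(\cH)\geq3$. Otherwise $\tau_1,\tau_2$ would generate $\cH_p$, and the relation $\omega=0$ would make $\cH_p$ torsion-free. The involution $E\mapsto E'$ acts on the subspace $H^0(E\otimes L_p)^{\otimes2}$ of the cotangent space by exchanging the factors, up to sign. The invariant part has dimension at least $\binom h2\geq3$, so it contains a non-zero traceless tensor. This tensor is conormal to $Y$ but not to the fixed locus of the involution.
\end{proof}

\begin{lem}\label{eps}
If $r>2b$, then $\epsilon=0$. If $r=2b$ and $\omega\neq0$, then $\epsilon\leq1$, and $\epsilon=0$ when $\gamma\leq1$.
\end{lem}

\begin{proof}
Since $I$ kills $\cH_0$, a pair counted by $\epsilon$ satisfies $\bar f_1\tau_1+\bar f_2\tau_2=0$ in $\cH(D)$. Hence $(\bar f_1,\bar f_2)=y\cdot(u_2,-u_1)$, where
$$y\in H^0(\Lambda),\qquad y(z_1)=y(z_2)=0,\qquad y\omega=0.$$

Let $r>2b$, and let $S$ be the reduced curve, possibly empty, which supports the torsion of $\bH$. At the generic points of $S$, the elements $\tau_1,\tau_2$ are independent in the fiber of $\bH$. So $y$ vanishes on $S$. Now $\Lambda(-S)\equiv j\Theta$ with $j\leq1$. If $y\neq0$, then $j=1$, and the divisor of $\Lambda(-S)$ is the translate of a fixed curve by $z_1+z_2$. It does not contain $z_1$, because $z_2$ is general. So $\epsilon=0$.

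Let now $r=2b$ and $\omega\neq0$. The annihilator of $\omega$ defines a non-empty subscheme $Z^\circ\subset Z$. We fix a general value of $z_1+z_2$, hence a general $\Lambda\equiv2\Theta$, and let $z_1$ vary.

\medskip
{\em Claim: $Z^\circ$ is not a scheme of length at most $2$ independent of $z_1,z_2$.}

Suppose that it is. The system $\mathfrak d=|I_{Z^\circ}\otimes\Lambda|$ has positive dimension and no fixed component. By \eqref{CB}, a member passing through $z_1$ passes through $z_2$. So all members are invariant under the involution $p\mapsto z_1+z_2-p$.

Assume that this is the Kummer involution of $\Lambda$. Then the right-hand side of \eqref{CB} is a multiple of $y(z_1)$. It vanishes on $\mathfrak d$, so it is zero. But the left-hand side is non-zero by \eqref{three} and Lemma \ref{phi} (3).

So the two involutions differ, and the members of $\mathfrak d$ are invariant under a non-zero translation, necessarily in $J[2]$. Then $\mathfrak d$ is one of the finitely many eigenpencils of these translations. For general $\Lambda$ their base points avoid $Z$. This contradiction proves the claim.

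\medskip
Suppose that $\epsilon\geq2$, and let $p\in Z^\circ$. Every section of $\Lambda$ vanishing at $p$ and $z_1$ then vanishes on $Z^\circ$. The map $J\to\PP^3$ defined by $\Lambda$ is injective and unramified on the support of $Z$. The image of $z_1$ lies on none of the corresponding secant lines and tangent planes. So $Z^\circ=\{p\}$, contrary to the claim.

Finally let $\gamma\leq1$. At a point where $\nu_p(I')\leq2$, we have $I'=(u_1,u_2)$ and $I\otimes I'=I^{\oplus2}/I\cdot(u_2,-u_1)$, so that $y\in I_p$. If $Z'$ is a local complete intersection, $y$ thus vanishes on $Z$, which has length at least $3$ by the claim. If it is not, our convention gives a point with $\nu_p(I)\geq3$. There $\nu_p(I')\leq2$ by Lemma \ref{gamma} (2), and $Z$ has length at least $3$ at $p$.

In both cases $y$ vanishes on a fixed scheme of length $3$ and at the general point $z_1$. By \eqref{three}, $y=0$.
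\end{proof}

\subsection{The number $\delta$}

We first dispose of a special case.

\begin{lem}\label{small}
If $h^0(I(D)\otimes T_w^{-1})=1$, then $r=2b$ and $\dim Y\leq\frac12r^2-2r+2$.
\end{lem}

\begin{proof}
For $x\in C$, the surjection $P_D\to E$ embeds $E_x^*$ in $H^0(I(D)\otimes\cP_x)$. Restricting to a general translate of $\Theta$, we see that this space has dimension at most $1+(2b-1)\leq r$. So $r=2b$ and the embedding is onto. Thus $E$ is determined by $\cO_J(D)$ and $Z$, and we conclude by Lemma \ref{phi} (3).
\end{proof}

\begin{lem}\label{delta}
Suppose that $h^0(I(D)\otimes T_w^{-1})\geq2$.
\begin{enumerate}
\item If $\gamma\leq1$, then $\delta\leq6$.
\item If $\gamma\geq2$, then $\delta\leq\gamma+5$, and $\delta\leq\gamma+4$ when $r=2b$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the equation
\begin{equation}\label{kos}
\bar g=y_1\tau_1+y_2\tau_2,\qquad y_i\in H^0(T_iT_w)\cong\CC^4.
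\end{equation}
The classes $g$ for which it can be solved in $I'(D')\otimes T_w$ form a space of dimension at most $7$, because $\bar g(w)=0$. Those for which it can be solved in $\bH\otimes T_w$ form a space of dimension at most $6$. Indeed, Lemma \ref{phi} then gives
$$c_1f(z_1)y_1(z_1)+c_2f(z_2)y_2(z_2)=0\qquad\text{for all } f\in H^0(I(D)\otimes T_w^{-1}).$$
These $f$ separate $z_1$ and $z_2$, so $y_1(z_1)=y_2(z_2)=0$.

\medskip
(1) The map $n\mapsto v_w\otimes n$ is injective on $\cN$. Away from $Z$ this is clear. At a point of $Z$ we have $\cN\cong\cO/(x,y^n)$, and $v_w$ generates the invertible ideal $I\cdot\cO/(x)$.

So if $g$ is counted by $\delta$, then $\bar g$ vanishes in $\cN\otimes T_w$. We have an exact sequence
\begin{equation}\label{res}
0\to G\to T_1\oplus T_2\to\bH\to\cN\to0,
\end{equation}
where $G\equiv(b+2-r)\Theta$ is a line bundle. As $H^1(G\otimes T_w)=0$ for general $w$, we can solve \eqref{kos} in $\bH\otimes T_w$.

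\medskip
(2) Let $\pi:\tilde J\to J$ be a sequence of blow-ups, independent of $z_1,z_2,w$, which makes $I$ and $I'$ invertible. Write $I'\cO_{\tilde J}=\cO(-\cE)$ and $\beta=b'-1$. The class $\beta\Theta-\cE$ of the moving part of $\Gamma_z$ is nef, and it has positive square by Section \ref{petri}.

Put $\cN'=I'(D')/(u_1,u_2)$, a sheaf of finite length. Let $F$ be the divisorial part of the zeroth Fitting ideal of $\pi^*\cN'$. It is exceptional. Moreover $-F$ is $\pi$-nef, since $\cO(-F)$ is $\pi$-generated outside a finite set. The sheaf $\pi^*I'$ has a locally free resolution of length one. Hence the kernel of $\pi^*(T_1\oplus T_2)\to\pi^*(I'(D'))$ is a line bundle $\tilde G\equiv F+(2-b')\Theta$.

The moving part of $v_w$ avoids the associated points of $\pi^*\cN'$. So if $g$ is counted by $\delta$, then $\bar g$ vanishes in $\pi^*(\cN'\otimes T_w)$. Putting $\eta=h^1(\tilde G\otimes\pi^*T_w)$, we obtain $\delta\leq7+\eta$, and $\delta\leq6+\eta$ if $r=2b$. It remains to prove that $\eta\leq\gamma-2$.

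Let $k+1=\max_p\nu_p(I')$. If $k\leq1$, then $F=0$ and $\eta=0$. Let $k\geq2$ and $c=1-1/k$. By Lemma \ref{gamma} (1),
$$\gamma\geq\max(2,\,k^2-k-2).$$
At the generic point of an exceptional curve, $\pi^*I'$ is the sum of a free module of rank one and at most $k$ cyclic torsion modules. Their lengths add up to the multiplicity of $\cE$. The general elements $u_1,u_2$ generate the quotient formed by the free summand and the longest torsion summand. Hence $F\leq c\cE$.

Put $n=\beta-2$, $n_0=c\beta$ and $\cJ=\pi_*\cO(K_{\tilde J}-F)$. Since $-F$ is $\pi$-nef, $R^1\pi_*\cO(K_{\tilde J}-F)=0$. So by Serre duality $\eta=h^1(\cJ\otimes M)$, with $M\equiv n\Theta$ general. Let $f_i\geq 0$ be the coefficients of $F$ in the basis of total transforms of the exceptional curves. Riemann--Roch gives the colength $\ell$ of $\cJ$, and the inequality $(c\cE-F)(c\cE+F)\leq0$ bounds the $f_i$:
\begin{equation}\label{length}
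\ell=\sum\binom{f_i}2,\qquad \sum f_i^2=-F^2\leq-c^2\cE^2<2n_0^2.
\end{equation}

The ideal $\cJ$ contains $\pi_*\cO(K_{\tilde J}-\lfloor c\cE\rfloor)$ with finite colength. By the Kawamata--Viehweg theorem, $H^1(\cJ\otimes M')=0$ whenever $M'-n_0\Theta$ is nef. In particular $\eta=0$ if $\beta\geq2k$.

Let $\beta<2k$. As in \cite{JP}, we pull back by the multiplication map $[k]$ of $J$, where the same vanishing holds. Choose $M'\equiv k^2n_0\Theta$ containing $[k]^*M$. Then
$$k^4h^0(\cJ\otimes M)\leq h^0([k]^*\cJ\otimes M')=k^4(n_0^2-\ell).$$
Writing $\beta=ku$, we deduce
$$\eta\leq n_0^2-n^2=(2-u)\big((2k-1)u-2\big)\leq\frac{(2k-2)^2}{2k-1}<2k-2.$$
If $k\geq4$, this gives $\eta\leq2k-3\leq k^2-k-4$. If $(k,\beta)=(3,5)$, it gives $\eta\leq 19/9$, so $\eta\leq2$. If $(k,\beta)=(3,4)$, then $\ell\leq4$ by \eqref{length}, so $\eta\leq1$ by \eqref{three}. In the remaining cases $k\leq3$ and $\beta\in\{2,3\}$. Then \eqref{length} gives $\ell\leq n\leq1$, so $\eta=0$. Thus $\eta\leq\gamma-2$ in all cases.
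\end{proof}

\subsection{The last conormal vector}

When $\gamma=0$, the preceding estimates fall short of Proposition \ref{key} by one. The next two lemmas deal with this case.

Assume that $\gamma=0$. Then $\mu(\Sigma)$ is the whole image of $\mu$. The sheaf $\cN$ has finite support disjoint from $Z$, and \eqref{res} is exact. For $M$ ample, let $S(M)\subset H^0(\cN\otimes M)$ be the image of $H^1(\Phi(E)\otimes M)$. Let $\Omega\subset H^0(\cN(D))$ be the image of $\Ext^1(E,E)$. It does not depend on $w$, and
\begin{equation}\label{const}
\Omega=v_w\cdot S(T_w)\qquad\text{for general } w.
\end{equation}

\begin{lem}\label{gain}
If $r-b\geq5$, then $\gamma\geq1$.
\end{lem}

\begin{proof}
Suppose that $\gamma=0$.

\medskip
{\em Step 1. For general $\Lambda\equiv2\Theta$ and general $w$, we have $H^0(\Lambda)\cdot S(T_w)=S(\Lambda T_w)$.}

Let $E_2$ be the cokernel of $(s_1,s_2)$. The map defining $S(M)$ factors through the surjection onto $H^1(\Phi(E_2)\otimes M)$. By \eqref{FM}, it is enough to show that $H^1(E_2\otimes\cQ)=0$, where
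$$\cQ=\coker\big(H^0(\Lambda)\otimes P_{T_w}^*\to P_{\Lambda T_w}^*\big).$$
The divisors of the line bundles $T_w\otimes\cP_x$ sweep out the image of the embedding $C\times C\to C\times J$, $(x,y)\mapsto(x,w+x-y)$. So $\cQ$ is the direct image, by the first projection, of the restriction of $\cP\otimes\Lambda T_w$ to $C\times C$.

Let $F_1=\{x\}\times C$, $F_2=C\times\{y\}$, and let $\Delta$ be the diagonal. Then $\Theta$ restricts to $F_1+F_2+\Delta$ and $\cP$ to $-3F_1+F_2-\Delta$. Hence
$$\cQ=L\otimes pr_{1*}\big(pr_2^*\lambda\,(2\Delta)\big),\qquad\deg L=0,\quad\deg\lambda=4.$$
This bundle is filtered by $L^{\oplus3}$, $L\lambda K^{-1}$ and $L\lambda K^{-2}$, all of degree $\geq0$. Translating $\Lambda$ and $T_w$ simultaneously twists $\cQ$ by a general point of $J$. Since $\Phi^1(E_2)$ is a torsion sheaf, the vanishing follows.

\medskip
{\em Step 2. For general $M\equiv3\Theta$, we have $S(M)=H^0(\cN\otimes M)$.}

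By \eqref{const} and Step 1, $H^0(\Lambda)\cdot\Omega=v_wS(\Lambda T_w)$. Hence $v_wS(M)=v_{w'}S(MT_{w'}T_w^{-1})$ for general $w,w'$. We apply this also to the pair $(w+a,w'+a)$. It follows that $S(M)$ is stable under multiplication by the rational function
$$\rho=\frac{v_w\,v_{w'+a}}{v_{w'}\,v_{w+a}}$$
for general $(w,w',a)\in J^3$.

Let $\zeta\subset J\setminus Z$ be a subscheme of length $2$. The family of divisors $\Gamma\cap(\zeta\times J)$ is not constant over $\zeta$, because $z\mapsto T_z$ is an embedding. The divisor of $\rho$ on $\zeta\times J^3$ is a signed sum of four pull-backs of this family, with no common components. So a general $\rho$ is not constant on $\zeta$.

The functions $\rho$ thus separate points and tangent vectors, and they generate the algebra $\cO_J/\mathrm{Ann}\,\cN$. Therefore $S(M)$ is a submodule of $\cN\otimes M$. It contains the sections $H^0(\fm_z\otimes T_zM)\cdot\tau_z$, which generate $\cN\otimes M$.

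\medskip
{\em Step 3.} Since $r-b\geq5$, there is $M_0\equiv3\Theta$ with $H^2(G\otimes M_0)\neq0$. By \eqref{FM} we have $H^2(\Phi(E)\otimes M_0)=0$, and hence $H^1(\bH\otimes M_0)=0$. So \eqref{res} shows that $S(M_0)\neq H^0(\cN\otimes M_0)$.

For general $w$, the line bundle $\Lambda=M_0T_w^{-1}$ is general, and $H^0(\Lambda)\cdot\Omega\subset v_wS(M_0)$ by \eqref{const}. But Steps 1 and 2 show that $H^0(\Lambda)\cdot\Omega$ is all of $H^0(\cN\otimes\Lambda(D))$. This is a contradiction.
\end{proof}

\begin{lem}\label{eight}
If $r=8$ and $b=4$, then $\gamma\geq1$ or $\dim Y\leq21$.
\end{lem}

\begin{proof}
Both slices of $\Gamma$ have class $3\Theta$, and no component of $\Gamma$ is pulled back from a factor.

Suppose that $\Gamma$ is not integral. Then it has a component $\{w-\xi(z)\in\Theta\}$, where $\xi(z)=nz+a$ with $n\in\ZZ$. Its class on the first factor is $n^2\Theta$, so $n=\pm1$. The residual divisor has class $2\Theta$ on both factors, so its line bundle has at most $16$ sections. Thus $\Gamma$, and hence $E$, depends on at most $2+4+15=21$ parameters.

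Suppose now that $\Gamma$ is integral and that $\gamma=0$. The curves $\Gamma_{z_1},\Gamma_{z_2}$ meet outside $Z'$, and they do so at general points of $J$. These intersections are transversal. Otherwise the tangent direction of the relevant branches through a general point would depend only on that point. The two curves would then be leaves of the same foliation and would share a component.

Let $p$ be such an intersection point and $\Delta$ a component of $\Gamma_p$. We claim that {\em at most three points $p'\notin Z$ satisfy $\Delta\subset\Gamma_{p'}$, and none of them lies in $Z'$.}

If $\Gamma_p$ is irreducible, then $p'=p$, because the class of $\Gamma_p$ determines $p$. Otherwise its components are permuted transitively by monodromy, so they are three translates of $\Theta$. Let $X$ be a desingularization of the surface of pairs $(p,\xi)$ with $\Theta+\xi\subset\Gamma_p$. Let $H_1,H_2$ be the pull-backs of $\Theta$ by its two projections. The first projection has degree $3$ and sends $H_2$ to $\Gamma^w\equiv3\Theta$. So $H_1^2=H_1H_2=6$, and $H_2^2\leq6$ by the Hodge index theorem. If the second projection mapped $X$ onto a curve, $H_2$ would be numerically divisible by $2$, which $3\Theta$ is not. So this projection is generically finite of degree at most $3$, and the claim follows.

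The sequence \eqref{res} defines a residue map
$$\mathrm{res}:H^0(\cN\otimes G^{-1})\to H^2(\cO_J).$$
It vanishes on sections of $\bH\otimes G^{-1}$, and it is non-zero at each transversal intersection point. Let $q_w$ be the section of $(G\otimes T_w)^{-1}\equiv\Theta$. By \eqref{const},
$$\mathrm{res}\,(q_w\,n/v_w)=0\qquad\text{for all } n\in\Omega \text{ and general } w.$$
Choose $\Delta$ different from the translate $\{w\mid q_w(p)=0\}$ of $\Theta$, and take the polar part of this identity along $\Delta$. We obtain a non-trivial linear relation between the covectors $s_{p'}\otimes t_{p'}$ for at most three points $p'$. This is impossible, since the $s_{p'}$ span distinct line subbundles, and so do the $t_{p'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
In the situations of Lemmas \ref{alt} and \ref{small}, the rank is even and the bounds given there suffice. Outside these situations, \eqref{basic} and Lemmas \ref{eps} and \ref{delta} give $\codim Y\geq6r-6$, and $\codim Y\geq6r-5$ if $\gamma\geq1$. For $r=6$ we obtain $\dim Y\leq7$. For $r\geq8$ we conclude by Lemmas \ref{gain} and \ref{eight}, since $b\leq r/2$.

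Let $r=7$. Then $b=3$ and $E=P_D/N$, with $N$ of rank $2$ and degree $-1$. Line subbundles of $P_D$ have degree $\leq0$, so $N$ is an extension of two line bundles of degrees $0$ and $-1$, in some order. Hence $\Phi^0(N\otimes K)$ is a line bundle, of class $-j\Theta$ with $j\geq1$. Therefore
$$\dim\Ext^1(N,E)=\dim\Hom(E,N\otimes K)\leq\dim\Hom(P_D,N\otimes K)\leq4.$$
As $\chi(N,E)=7$, the Quot scheme of $P_D$ has dimension at most $11$ at $E$. Letting $D$ vary, we get $\dim Y\leq13$.
\end{proof}

\subsection{The induction}

\begin{prop}\label{upper}
\begin{enumerate}
\item[$(A_r)$] We have $\cS_5=\emptyset$. All bundles in $\cS_6$ are minimal, $\dim\cS_6\leq9$, and those with $Z\neq\emptyset$ form a set of dimension at most $8$. For $r\geq7$ we have $\dim\cS_r\leq r^2-6r+6$.
\item[$(B_d)$] Minimal bundles of type $(d,m)$ with $m\geq1$ exist only if $d\geq6$. The complete ones form a set of dimension at most $(d-6)(d+1)+8-2m$.
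\end{enumerate}
\end{prop}

\begin{proof}
{\em The statements $(B_d)$ for $d<r$ imply $(A_r)$.} By Proposition \ref{key} and duality, it suffices to consider those $E\in\cS_r$ which are not complete minimal bundles. Let $Q\subset E$ be minimal, of type $(d,m)$ and rank $a$. We claim that $d\geq6$, that $a\geq7$, and that $Q$ depends on at most $(d-6)a+6$ parameters.

If $Q$ is complete, then $Q\neq E$, so $m\geq1$, and the claim follows from $(B_d)$. Otherwise we apply $(B_{d_0})$ to the bundle $Q^\circ$ of Lemma \ref{chain}, and we bound its Quot scheme by the tangent space. We find $6\leq d_0<d\leq a$, and the number of parameters is at most
$$(d_0-6)(d_0+1)+6-m_0+a(d-d_0)\leq(d-6)a+6.$$
This proves the claim. Thus $r\geq7$, and by \eqref{count} these bundles $E$ form a set of dimension at most
$$(d-6)a+6+r^2-rd\leq r^2-6r+6.$$

\medskip
{\em The statements $(A_r)$ for $r\leq d$ and $(B_{d'})$ for $d'<d$ imply $(B_d)$.} By Lemmas \ref{proj} and \ref{chain}, it suffices to consider complete bundles $Q$ of type $(d,1)$. We must show that $d\geq6$ and that they form a set of dimension at most $d^2-5d$. For general $z$, the minimal bundle $Q_z$ is semi-stable of rank $d$ and slope $1$. It has a quotient in some $\cS_\rho$, with $\rho=4$ or $6\leq\rho\leq d$.

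Suppose that $\rho\geq6$. By \eqref{count}, $Q_z$ varies in dimension at most $\dim\cS_\rho+d(d-\rho)$. For $d\geq7$ this is at most $d^2-6d+9\leq d^2-5d+2$. For $d=6$ we have $Z(Q_z)\neq\emptyset$, which gives the bound $8=d^2-5d+2$. We conclude by Lemma \ref{proj}.

Suppose that $\rho=4$ for general $z$. Since the $s_z$ generate $Q$, there are two surjections $Q\to R_i$, with $R_i\in\cS_4$, having different kernels. The image $B$ of $Q$ in $R_1\oplus R_2$ fits in an exact sequence
$$0\to B\to R_1\oplus R_2\to R_0\to0,$$
where $R_0$ is a proper quotient of both $R_i$. We have $\chi(R_0)=-\chi(B)\leq1$. By stability of the $R_i$, the sheaf $R_0$ is zero, or has length one, or is a vector bundle with $\chi=1$.

In the last case $R_0'\subsetneq R_1'$ is not degenerate. So $R_0$ is minimal, with invariant $b\leq2$. If $b=2$, the two maps $R_i\to R_0$ are isomorphic. Then the non-degenerate bundle $\ker(R_1\to R_0)$ is a direct summand of $B$, which is impossible. So $b=1$ and $R_0$ is a line bundle of degree $2$. The maps $R_i\to R_0$ are then unique up to scalars.

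In the three cases, \eqref{count} gives the following bounds.

\medskip
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$R_0$ & $\rk B$ & $\chi(B)$ & parameters for $B$ & bound for $Q$\\
\hline
zero & 8 & $0$ & 4 & $d^2-6d+5$\\
length one & 8 & $-1$ & 11 & $d^2-7d+11$\\
line bundle & 7 & $-1$ & 6 & $d^2-6d+6$\\
\hline
\end{tabular}
\end{center}
\medskip

\noindent
Since $d+1\geq\rk B$, we have $d\geq6$, and each bound is at most $d^2-5d$.
\end{proof}

\subsection{The two families}

\begin{prop}\label{lower}
For $r\geq7$ we have $\dim\cS_r\geq r^2-6r+6$.
\end{prop}

\begin{proof}
Let $D\equiv3\Theta$ and let $p,q\in J$ be general. By Lemma \ref{proj}, the bundle
$$B=P_D/(L_p^{-1}\oplus L_q^{-1})$$
is minimal of type $(6,1)$. It determines $\cO_J(D)$, and $p,q\in Z(B)$. So these bundles form a family of dimension $6$. Every non-zero subsheaf of $B$ has $\chi\leq-1$. Indeed, the quotient by a subsheaf with $\chi=0$ would be minimal of type $(d,1)$ with $d<6$.

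Let $F$ be a general stable bundle of rank $r-7$ with $\chi(F)=1$. For $r=7$, let $F$ be a general sheaf of length one. Consider a general extension
$$0\to B\to E\to F\to0.$$
Proper subsheaves of $F$ have $\chi\leq0$, and the extension does not split. So $E$ is a semi-stable degenerate bundle of slope $1$. For general $L$, the coboundary $H^0(F\otimes L)=\CC\to H^1(B\otimes L)$ is non-zero. Hence $B$ is the only minimal subsheaf of $E$, and the bundles $E$ form a stack of dimension $5+r(r-6)$.

It remains to see that $E$ is stable. Otherwise it has a stable quotient $V$ of slope $1$ and rank $\rho<r$. As $\Hom(F,V)=0$, the map $B\to V$ is non-zero, so $V\in\cS_\rho$. If $\rho\geq7$, then by \eqref{count} and Proposition \ref{upper} such bundles $E$ form a stack of dimension at most $5+r(r-6)-(r-\rho)(\rho-6)$, which is too small.

If $\rho=4$ or $6$, then $V$ is minimal, so $B\to V$ is onto. For fixed $B$ these quotients depend on fewer than $\rho$ parameters. For $\rho=4$ there are at most two, because $\dim\Hom(P_D,V)=1$. For $\rho=6$ there are at most four: the kernel is a line bundle of degree $0$, and $h^0(B\otimes L_z)$ is at most $3$ for $z\neq p,q$ and at most $4$ for $z=p,q$. Each quotient extends to $E$ only for classes in the kernel of the surjection $\Ext^1(F,B)\to\Ext^1(F,V)$. This kernel has codimension $\rho(r-6)\geq\rho$. So none of the quotients extends to a general $E$.
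\end{proof}

\begin{prop}\label{six}
The set $\cS_6$ contains a $9$-dimensional family of alternating bundles.
\end{prop}

\begin{proof}
If $E$ is alternating, so is $E\otimes L$ for every $L\in J$. By duality for the double cover $C\to\PP^1$, the direct image of an alternating bundle carries a non-degenerate quadratic form with values in $K_{\PP^1}$. By Mumford's theorem \cite{Mu}, the parity of $h^0(E\otimes L)$ is therefore locally constant in $E$ and $L$. In particular, the odd alternating bundles are degenerate.

Let $R\in\cS_4$. Its sheaf $\cH$ is invertible, so $\omega=0$. The first assertion of Lemma \ref{alt} does not use completeness, and it shows that $R$ is alternating. A line bundle $\xi$ of degree $1$ satisfies $\xi'\cong\xi$, so $\xi^{\oplus2}$ is alternating. Thus $R\oplus\xi^{\oplus2}$ is odd, and the stack of odd semi-stable alternating bundles of rank $6$ is non-empty. Its dimension is $9$.

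We show that its non-stable members $E$ form a substack of dimension at most $8$. One of the Jordan--H\"older factors of $E$ is some $R\in\cS_4$. So a stable subbundle of slope $1$ and rank $\geq2$ cannot be isotropic. If such a subbundle exists, then $E$ is the orthogonal sum of $R$ and an alternating bundle of rank $2$. The latter is not stable, since $r(r-3)/2<0$ for $r=2$. In all cases, therefore, $E$ contains a line bundle $\xi$ of degree $1$. It is isotropic, and $\xi^\perp/\xi\cong R$.

The bundle $\xi^\perp$ depends on at most $2+2+3$ parameters, as $\dim\Ext^1(R,\xi)=4$. It determines $E/\xi$ by duality. This leaves at most $\dim\Ext^1(\xi,\xi)=2$ further parameters for $E$. The alternating structure of a given bundle is unique up to isomorphism, because every orbit of $\mathrm{Aut}(E)$ on such structures is open. Finally, the endomorphism $E\to\xi'\cong\xi\to E$ is an infinitesimal symplectic transvection at the Weierstrass points. So it is an infinitesimal automorphism of $(E,\psi)$. The substack thus has dimension at most $9-1$.
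\end{proof}

We can now finish the proof of Theorem \ref{main}. By Propositions \ref{upper}, \ref{lower} and \ref{six}, we have $\cS_5=\emptyset$, $\dim\cS_6=9$, and $\dim\cS_r=r^2-6r+6$ for $r\geq7$. A strictly semi-stable degenerate class has a summand in some $\cS_\rho$ with $\rho<r$. Such classes form a set of dimension
$$\dim\cS_\rho+(r-\rho)^2+1.$$
This number equals $4$ for $r=5$ and $7$ for $r=6$, and it is at most $r^2-6r+6$ for $r\geq7$. Fixing the determinant lowers all dimensions by $2$. Together with the description of $\cB_4$ in \cite{P}, this gives the three assertions.

\section{Proof of Corollary 1.2}

Consider the family of all genus $2$ curves over the irreducible variety of binary sextics with distinct roots. The spaces $\cM_r$ are the fibers of a relative moduli space, projective over this base. The loci $\cB_r$ form a closed subset of it. Hence $\dim\cB_r$ is an upper semicontinuous function of the curve. A very general curve satisfies $\End(J)=\ZZ$, so the generic value of this function is the one given by Theorem \ref{main}. This value is its minimum, and it is attained on a dense open subset.

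\end{document}
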